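\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\title{Hurwitz numbers, random partitions, and the Airy ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rows of a Plancherel--Hurwitz random partition of $n$, apart from at most one long row,
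converge to the Airy ensemble.
The number of transpositions may be any positive even $\ell$ with $(n\log n-\ell)/n\to\infty$.
For $\ell\geq n^{5/6}$ we also show that the long row is asymptotically Gaussian and independent of the Airy limit.
This extends the laws of large numbers of Chapuy, Louf and Walsh, proved for $\ell$ proportional to $n$,
to fluctuations and to the sublinear regimes which they left open.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the fluctuations of the longest rows of the random partitions
which underlie the simple Hurwitz numbers.
Let $\ell\geq 2$ be even, and let $H_{n,\ell}$ be the number of factorizations of the identity of $S_n$
into $\ell$ transpositions.
Up to a factor $n!$, it counts the possibly disconnected degree $n$ covers of the sphere with $\ell$ simple branch points.
The formula of Frobenius reads
$$H_{n,\ell}=\frac{1}{n!}\sum_{\lambda\vdash n}f_\lambda^2C_\lambda^\ell,$$
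where $f_\lambda$ is the dimension of the irreducible representation indexed by $\lambda$,
and $C_\lambda$ is the sum of the contents of $\lambda$.
Normalizing the summands gives the Plancherel--Hurwitz measure of Chapuy, Louf and Walsh \cite{CLW}.
Transposing $\lambda$ changes the sign of $C_\lambda$, so as in \cite{CLW} we consider the positive half
\begin{equation}\label{eqn:PH}
\bP_{n,\ell}(\lambda)=\frac{2f_\lambda^2\,(C_\lambda)_+^\ell}{n!\,H_{n,\ell}},\qquad x_+=\max(x,0).
\end{equation}

For $\ell=0$ the Frobenius formula gives the Plancherel measure.
Its first row has Tracy--Widom fluctuations \cite{BDJ},
and its first rows converge jointly to the Airy ensemble \cite{BOO,Joh,Ok1}.
At the other extreme, when $(\ell-n\log n)/n\to\infty$, the measure (\ref{eqn:PH}) concentrates on the partition $(n)$.
This goes back to Diaconis and Shahshahani \cite{DS}; see also Louf and Teyssier \cite{LT}.
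For $\ell\sim2\theta n$ it is proved in \cite{CLW} that $\lambda_1\sim2\ell/\log n$ and $\lambda_2\sim2\sqrt n$ in probability,
and that $(\lambda_2,\lambda_3,\dots)$ has the Plancherel limit shape.
The authors of \cite{CLW} ask for a statement which covers other regimes, especially sublinear $\ell$,
and interpolates between their theorem and the Plancherel case.
They also note that they do not know how to apply the fermionic methods which work at $\ell=0$.
As far as we know, no fluctuation theorem for the rows has appeared for any regime with $\ell\to\infty$.

We give such a statement at the level of fluctuations, for every sequence $\ell=\ell(n)$ with $(n\log n-\ell)/n\to\infty$.
After the removal of at most one long row there remains a partition $\mu$ of some size $m$, and the numbers
$$m^{-1/6}\Big(\mu_i-2\sqrt m-tm-\frac12t^2m^{3/2}\Big),\qquad i=1,2,\dots,$$
converge to the Airy ensemble.
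Here $t$ is an explicit function of $n$, $\ell$ and the length of the long row.
The precise statement is Theorem \ref{thm:Main}.
For $\ell\leq n^{2/3}$ there is no long row, and the centering is $2\sqrt n+\sqrt{2\ell}+\ell/\sqrt n$ (Theorem \ref{thm:Few}).
For $\ell\geq n^{5/6}$ the centering is again deterministic, and the long row satisfies a central limit theorem
(Theorem \ref{thm:Many}).
Between these two ranges Theorem \ref{thm:Main} still applies, but we do not determine the law of the long row.

Even for $\ell\sim2\theta n$ the law of $\mu$ is asymptotically singular to the Plancherel measure,
so one cannot simply transfer the known results.
The main step is to treat the Plancherel measure weighted by $e^{tC_\mu}$.
The principal specialization of a Schur function contains a factor $e^{uC_\mu}$,
together with unwanted factors $\sinh(uh)$ indexed by the hooks.
We take the squared modulus at the complex value $u=(1+\ii)t/2$.
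The hook factors then cancel up to fourth order, and we show that what remains is almost constant.
So the weighted measure is close in total variation to one of Okounkov's Schur measures \cite{Ok2}, conditioned on its size.
For real parameters these squared $q$-Plancherel measures were studied by Kimura \cite{Kim},
and edge limits of other Schur measures with several nonzero power sums can be found in \cite{BBW}.
We remove the conditioning by the Pieri rule, and we control $C_\mu$ by the cut-and-join operator.

\section{Preliminaries}

In this section we fix the notation and collect the known results that will be needed.
Throughout, $A,A_1,c_0,c_1,\dots$ denote positive constants, and $A$ may change from one proof to another.

\subsection{Partitions}

The box $x$ in row $i$ and column $j$ has content $c(x)=j-i$ and hook length $h(x)$.
We put $C_\mu=\sum_{x\in\mu}c(x)$, and write $\mu'$ for the transpose of $\mu$.
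With $V(q)=\sum_{x\in\mu}q^{c(x)}$ one has
$$\sum_{x\in\mu}(q^{h(x)}+q^{-h(x)})=V(q)+V(q^{-1})+(q+q^{-1}-2)V(q)V(q^{-1}).$$
This is the character formula for the tangent space of the Hilbert scheme \cite[Chapter 5]{Nak},
at the weights $(q,q^{-1})$.
Setting $q=e^s$ and comparing the coefficients of $s^4$, we get for $\mu\vdash m$
\begin{equation}\label{eqn:h4}
\sum_{x\in\mu}h(x)^4=\sum_{x\in\mu}\big(c(x)^4+12m\,c(x)^2\big)-12C_\mu^2+m^2.
\end{equation}

\subsection{The Plancherel measure}

Let $\Pl_n(\lambda)=f_\lambda^2/n!$.
If $\lambda/\beta$ is a horizontal or vertical strip of size $r$, then $f_\lambda\leq\binom nrf_\beta$ by the Pieri rule.
Hence
\begin{equation}\label{eqn:Pieri}
\Pl_n(\lambda)\leq\frac{n^r}{r!^2}\Pl_{n-r}(\beta)\leq\Big(\frac{e^2n}{r^2}\Big)^r\Pl_{n-r}(\beta).
\end{equation}
This applies when $\beta$ is obtained by deleting one row or one column of $\lambda$.
If $\lambda=(L,\mu_1,\mu_2,\dots)$ and $m=n-L$, the hook length formula gives
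\begin{equation}\label{eqn:Row}
\Pl_n(\lambda)=P_L\Pl_m(\mu)\exp\sum_{x\in\mu}g_L(c(x)),\qquad C_\lambda=B_L+C_\mu,
\end{equation}
where
$$P_L=\frac{n!}{L!^2\,m!},\qquad g_L(c)=-2\log\Big(1+\frac1{L-c}\Big),\qquad B_L=\binom L2-m.$$
Note that $-4/L\leq g_L(c)\leq0$ for $c\leq L/2$.

The Plancherel growth process adds a random box to a partition of $j$ and carries $\Pl_j$ to $\Pl_{j+1}$.
Given the partition, the content of the new box has mean $0$ and variance $j$ \cite{Ker}.

\subsection{Symmetric functions}

We complete the ring of symmetric functions over $\mathbb C$ to the Hilbert space in which the Schur functions $s_\mu$ are orthonormal.
The power sum products $p_\nu$ are orthogonal, with squared norms $z_\nu=\prod_kk^{n_k}n_k!$,
where $n_k$ is the multiplicity of $k$ in $\nu$.
Writing $\partial_k=\partial/\partial p_k$, the adjoint of multiplication by $p_k$ is $k\partial_k$.
By the Pieri rule, $\partial_1s_\lambda$ is the sum of the $s_\mu$ with $\mu$ obtained by removing a box of $\lambda$.

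We use two identities in the form given in \cite[Proposition 2.2 and Theorem 3.3]{Zho}.
The first concerns Goulden's cut-and-join operator \cite{Gou}:
\begin{equation}\label{eqn:CJ}
\Delta s_\mu=C_\mu s_\mu,\qquad
\Delta=\frac12\sum_{i,j\geq1}\big(ij\,p_{i+j}\partial_i\partial_j+(i+j)p_ip_j\partial_{i+j}\big).
\end{equation}
The second combines the Cauchy identity with the principal specialization \cite{Mac}:
\begin{equation}\label{eqn:Cauchy}
\sum_\mu\frac{z^{|\mu|}e^{uC_\mu}}{\prod_{x\in\mu}2\sinh(uh(x))}\,s_\mu
=\exp\sum_{k\geq1}\frac{z^kp_k}{2k\sinh(ku)}.
\end{equation}

\subsection{Schur measures and the Airy ensemble}\label{sec:Schur}

Let $\rho_1,\rho_2,\dots$ be complex numbers which decay exponentially, and let $v=\exp\sum_k\rho_kp_k/k$.
The associated Schur measure is $S(\mu)=|\langle v,s_\mu\rangle|^2/\|v\|^2$.
Define
$$\Psi(w)=\sum_{k\geq1}\frac{\rho_ke^{kw}-\bar\rho_ke^{-kw}}{k},\qquad e^{\Psi(w)}=\sum_{x\in\bZ}J_xe^{xw}.$$
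Okounkov's theorem \cite{Ok2} says that under $S$ the set $\{\mu_i-i:i\geq1\}$ is a determinantal process on $\bZ$ with kernel
\begin{equation}\label{eqn:Kernel}
\cK(x,y)=\sum_{r\geq1}J_{x+r}\bar J_{y+r}.
\end{equation}
Since $\Psi$ is imaginary on the imaginary axis, convolution by $J$ is a unitary operator $U$ on $l^2(\bZ)$.
Thus $\cK=U\Pi U^*$ is an orthogonal projection, where $\Pi$ is the projection to the negative integers.

The Airy ensemble $\zeta_1>\zeta_2>\cdots$ is the determinantal process on $\mathbb R$ with kernel
$\int_0^\infty\Ai(s+r)\Ai(s'+r)\,dr$.
The law of $\zeta_1$ is the GUE Tracy--Widom distribution.
We fix an arbitrary $d\geq1$ and put $\cA=(\zeta_1,\dots,\zeta_d)$.

\section{The Tilted Plancherel Measure and a Related Schur Measure}\label{sec:Tilt}

In this section we study the Plancherel measure weighted by $e^{tC_\mu}$.
All statements concern arbitrary sequences with
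\begin{equation}\label{eqn:Range}
m\to\infty,\qquad 0<t\leq m^{-13/20},
\end{equation}
so they hold uniformly in $t$. We will often use
$$t^2m\leq m^{-3/10},\quad t^3m^2\leq m^{1/20},\quad t^4m^{5/2}\leq m^{-1/10},\quad t^5m^4\leq m^{3/4}.$$

\subsection{The comparison theorem}

Set
$$\cE(m,t)=2\sqrt m+tm+\frac12t^2m^{3/2},\qquad a(m,t)=\frac12tm^2+\frac16t^3m^3,$$
$$Y(\mu)=\Big(\frac{\mu_i-\cE(m,t)}{m^{1/6}}\Big)_{i=1}^d,\qquad X(\mu)=\frac{C_\mu-a(m,t)}{m}.$$
Let $M$ be a number and $g$ a real function, both depending on $m$, such that
\begin{equation}\label{eqn:Mg}
m^{3/5}\leq M\leq m,\qquad tM=O(1),\qquad |g(c)|\leq2m^{-3/5}\ \text{ for }c<M.
\end{equation}
Define a probability measure on the partitions of $m$ by
\begin{equation}\label{eqn:Q}
Q(\mu)=\frac1Z\Pl_m(\mu)\exp\Big(tC_\mu+\sum_{x\in\mu}g(c(x))\Big)\mathbf 1_{\mu_1\leq M}.
\end{equation}

We compare $Q$ with the Schur measure $S$ of \S\ref{sec:Schur} for the parameters
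$$u=\frac{(1+\ii)t}{2},\qquad \xi=m-\frac12t^2m^2,\qquad \rho_k=\frac{(2u\sqrt\xi)^k}{2\sinh(ku)}.$$
Let $v_j$ be the degree $j$ part of $v$, and let $S_j$ be $S$ conditioned on $|\mu|=j$.

\begin{theorem}\label{thm:Tilt}
Under (\ref{eqn:Range}) and (\ref{eqn:Mg}), the total variation distance between $Q$ and $S_m$ tends to $0$.
Under $Q$ the vector $Y$ converges in law to $\cA$, and
\begin{equation}\label{eqn:Tight}
\limsup Q(|X|>y)\leq A/y^2\qquad(y>0)
\end{equation}
with an absolute constant $A$. If $g=0$, then
\begin{equation}\label{eqn:Z}
\log Z=\frac14t^2m^2+O(t^4m^3)+o(1).
\end{equation}
\end{theorem}

The proof is given in \S\ref{sec:TiltProof}, after several lemmas on $S$.
The reason for the choice of $u$ is the identity
\begin{equation}\label{eqn:Sinh}
\Big|\frac{\sinh(uh)}{uh}\Big|^2=\frac{\cosh(th)-\cos(th)}{(th)^2}
=\sum_{r\geq0}\frac{2(th)^{4r}}{(4r+2)!}=1+\frac{(th)^4}{360}+\cdots.
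\end{equation}
By (\ref{eqn:Cauchy}) with $z=2u\sqrt\xi$, for $\mu\vdash m$ we have
\begin{equation}\label{eqn:Coeff}
|\langle v,s_\mu\rangle|^2=\frac{\xi^m}{m!}\Pl_m(\mu)e^{tC_\mu}D(\mu),\qquad
D(\mu)=\prod_{x\in\mu}\Big|\frac{uh(x)}{\sinh(uh(x))}\Big|^2.
\end{equation}
Put $\epsilon=t\sqrt{2m}\to0$. Using (\ref{eqn:Sinh}) we get
\begin{equation}\label{eqn:Rho}
\begin{gathered}
|\rho_k|\leq\sqrt m\,\epsilon^{k-1},\qquad |\rho_1|^2=\xi(1+O(t^4)),\qquad |\rho_2|^2=\tfrac12t^2\xi^2(1+O(t^4)),\\
\rho_1=\sqrt\xi\,(1+O(t^2)),\quad \rho_2=u\xi\,(1+O(t^2)),\quad \rho_3=\tfrac43u^2\xi^{3/2}(1+O(t^2)).
\end{gathered}
\end{equation}

\subsection{The size}

Let $N_1,N_2,\dots$ be independent Poisson variables with means $|\rho_k|^2/k$.
The component of $v/\|v\|$ along $\prod_kp_k^{n_k}$ has squared norm $\bP(N_k=n_k\text{ for all }k)$.
Hence $|\mu|$ has under $S$ the law of $\sum_kkN_k$.
Likewise, the spectral measure of $p_1\partial_1$ in the vector $v_j/\|v_j\|$ is the law of $N_1$ given $\sum_kkN_k=j$.

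\begin{lemma}\label{lm:Size}
If $j=m+O(\sqrt m)$, then $S(|\mu|=j)\sim(2\pi m)^{-1/2}e^{-(j-m)^2/2m}$.
Given $\sum_kkN_k=j$, the variable $N_1$ has mean $m+o(m)$ and variance $o(m)$.
\end{lemma}

\begin{proof}
Let $R=\sum_{k\geq2}kN_k$.
By (\ref{eqn:Rho}), its mean and variance are $O(t^2m^2)=o(m)$, and
$$\bE N_1+\bE R=\xi+\tfrac12t^2\xi^2+O(t^4m^3)=m+o(\sqrt m).$$
The first claim follows by conditioning on $R$ and applying the local limit theorem to $N_1$.
For the second, $N_1=j-R$ on the conditioning event, and
$$\bE\big[(R-\bE R)^2\,\big|\,N_1+R=j\big]\leq\frac{\Var R\cdot\max_i\bP(N_1=i)}{\bP(N_1+R=j)}=o(m).$$
\end{proof}

\subsection{The sum of contents}

\begin{lemma}\label{lm:Content}
We have $\bE_{S_m}X^2=O(1)$.
\end{lemma}

\begin{proof}
Let $b_k=p_k-\bar\rho_k$. Since $k\partial_kv=\rho_kv$, we have
$$\Delta v=\frac12\sum_{i,j}(\rho_i\rho_jp_{i+j}+\rho_{i+j}p_ip_j)v
=\Big(a'+\sum_k\beta_kb_k+\frac12\sum_{i,j}\rho_{i+j}b_ib_j\Big)v,$$
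where
$$a'=\re\sum_{i,j}\rho_i\rho_j\bar\rho_{i+j},\qquad
\beta_k=\frac12\sum_{i+j=k}\rho_i\rho_j+\sum_j\rho_{k+j}\bar\rho_j.$$
By (\ref{eqn:Rho}),
$$a'=\tfrac12t\xi^2+\tfrac23t^3\xi^3+O(t^3m^2+t^5m^4)=a(m,t)+o(m).$$
The operators $b_k^*$ annihilate $v$, and $[b_k^*,b_l]=k\delta_{kl}$.
So the vectors $b_{\nu_1}b_{\nu_2}\cdots v$ are orthogonal with squared norms $z_\nu\|v\|^2$.
Therefore $w=(\Delta-a')v$ satisfies
$$\frac{\|w\|^2}{\|v\|^2}=\sum_kk|\beta_k|^2+\frac12\sum_{i,j}ij|\rho_{i+j}|^2=O(m^2),$$
because $\beta_1=O(m\epsilon)$ and $\beta_k=O(km\epsilon^{k-2})$ for $k\geq2$.

We next bound the degree $m$ part $w_m$ of $w$.
Let $e^{(r)}$ be the unit vector proportional to $b_1^re^{\rho_1p_1}$.
Then $w=\sum_{r=0}^2e^{(r)}w^{(r)}$ is an orthogonal sum, in which $w^{(r)}$ depends only on $p_2,p_3,\dots$.
With $\alpha=|\rho_1|^2\sim m$, the degree $j$ part of $e^{(r)}$ has squared norm $\bP(N_1=j)$ times
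$$1,\qquad\frac{(j-\alpha)^2}{\alpha},\qquad\frac{((j-\alpha)^2-j)^2}{2\alpha^2}\qquad\text{for }r=0,1,2.$$
By Stirling's formula these squared norms are $O(m^{-1/2})$, uniformly in $j$.
Summing over the degree in $p_1$ gives $\|w_m\|^2=O(m^{-1/2})\|w\|^2$.
By Lemma \ref{lm:Size}, $\|v_m\|^2\sim(2\pi m)^{-1/2}\|v\|^2$.
Hence by (\ref{eqn:CJ}),
$$\bE_{S_m}(C_\mu-a')^2=\|w_m\|^2/\|v_m\|^2=O(m^2).$$
\end{proof}

\subsection{The longest rows}

For a constant $K\geq4$ let $\cB=\{\mu:\mu_1,\mu_1'\leq K\sqrt m\}$.

\begin{lemma}\label{lm:Edge}
Under $S$, the vector $Y$ converges in law to $\cA$, and $S(\cB^c)=O(e^{-2\sqrt m})$.
\end{lemma}

\begin{proof}
Let $\omega(\theta)=\Psi'(\ii\theta)=2\re\sum_k\rho_ke^{\ii k\theta}$. By (\ref{eqn:Rho}),
$$\omega(\theta)=2\sqrt\xi\cos\theta+t\xi(\cos2\theta-\sin2\theta)-\tfrac43t^2\xi^{3/2}\sin3\theta+O(t^3m^2+t^2\sqrt m),$$
and the same error bound holds for each derivative.
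In particular $\omega/\sqrt m\to2\cos\theta$ in $C^2$.
So $\omega$ has a unique maximum on the circle, at $\theta_0=-t\sqrt\xi+O(t^2m)$.
Moreover $\omega''(\theta_0)\sim-2\sqrt m$,
$$\omega(\theta)\leq\omega(\theta_0)-c_0\sqrt m\,(\theta-\theta_0)^2\qquad(|\theta-\theta_0|\leq\pi),$$
and
$$\omega(\theta_0)=2\sqrt\xi+t\xi+t^2\xi^{3/2}+O(m^{1/20})=\cE(m,t)+O(m^{1/20}).$$

Put $\eta=m^{-1/6}$ and $x=\omega(\theta_0)+s/\eta$.
In the integral $J_x=\frac1{2\pi\ii}\int e^{\Psi(w)-xw}dw$ take $w=\ii\theta_0+\eta z$, with $z=1+\ii y$ and $|y|\leq\pi/\eta$.
Since
$$\re\Psi(\eta+\ii\theta)=\sum_k\frac{2\sinh(k\eta)}{k}\re(\rho_ke^{\ii k\theta})=\eta\,\omega(\theta)+O(1),$$
the integrand is $O(e^{-s-c_0y^2})$.
For bounded $z$, Taylor's formula gives
$$\Psi(w)-xw=\Psi(\ii\theta_0)-\ii x\theta_0+z^3/3-sz+o(1).$$
Thus $|J_x|=O(\eta e^{-s})$, and by dominated convergence
$\eta^{-1}J_xe^{\ii x\theta_0-\Psi(\ii\theta_0)}\to\Ai(s)$, locally uniformly in $s$.
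Recall that $\Psi(\ii\theta_0)$ is imaginary.
By (\ref{eqn:Kernel}), $\eta^{-1}e^{\ii(x-x')\theta_0}\cK(x,x')$ converges to the Airy kernel and is $O(e^{-s-s'})$.
The phase does not affect determinants.
By Hadamard's inequality we may pass to the limit term by term in the Fredholm expansion of the joint generating function
of the numbers of points in finitely many half-lines $(s_i,\infty)$.
This proves the first claim.

Integrating instead over $\re w=\pm1$ gives $|J_x|\leq e^{3\sqrt m-|x|}$.
The site $x$ is occupied with probability $\sum_{r\geq1}|J_{x+r}|^2$, and empty with probability $\sum_{r\leq0}|J_{x+r}|^2$.
The site $\mu_1-1$ is always occupied and the site $-\mu_1'$ is always empty.
Summing over the sites with $|x|>K\sqrt m-1$ proves the second claim.
\end{proof}

\begin{lemma}\label{lm:Fixed}
Under $S_m$, the vector $Y$ converges in law to $\cA$.
\end{lemma}

\begin{proof}
Let $\phi$ be a bounded Lipschitz function on $\mathbb R^d$.
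Define $Gs_\mu=\phi(Y(\mu))s_\mu$ for partitions $\mu$ of all sizes, keeping $m$ and $t$ fixed in the definition of $Y$.
Put $G_j=\langle v_j,Gv_j\rangle/\|v_j\|^2=\bE_{S_j}\phi(Y)$.

Removing a box changes $\phi(Y)$ only if the box lies in one of the first $d$ rows, and then by $O(m^{-1/6})$.
Removal from a given row is injective on partitions. Hence $\|[G,\partial_1]\|=O(m^{-1/6})$.
From $\partial_1v_{j+1}=\rho_1v_j$ we obtain
$$G_j\|\partial_1v_{j+1}\|^2
=\langle p_1\partial_1v_{j+1},Gv_{j+1}\rangle+O(m^{-1/6})\|\partial_1v_{j+1}\|\,\|v_{j+1}\|.$$
Suppose $j=m+O(\sqrt m)$, and let $\bar N=\|\partial_1v_{j+1}\|^2/\|v_{j+1}\|^2$.
By Lemma \ref{lm:Size}, $\bar N\sim m$ and $\|(p_1\partial_1-\bar N)v_{j+1}\|=o(\sqrt m)\|v_{j+1}\|$.
Dividing by $\bar N\|v_{j+1}\|^2$ gives $G_j-G_{j+1}=o(m^{-1/2})$.
So $G_j-G_m\to0$ uniformly for $|j-m|\leq y\sqrt m$, for each fixed $y$.
As $(|\mu|-m)/\sqrt m$ is tight under $S$, it follows that $G_m-\bE_S\phi(Y)\to0$.
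Now apply Lemma \ref{lm:Edge}.
\end{proof}

\subsection{Concentration of content statistics}

The next estimate is of the type proved by Breuer and Duits \cite{BD}.
We give a short proof for our kernel.

\begin{lemma}\label{lm:Conc}
Let $F$ be a real function with $|F(c)|\leq\delta$ for $|c|\leq K\sqrt m$.
There is a number $b$ such that for all $y>0$,
$$S_m\Big(\cB\cap\Big\{\Big|\sum_{x\in\mu}F(c(x))-b\Big|>y\delta\sqrt m\Big\}\Big)=O(\sqrt m\,e^{-y}),$$
where the implied constant depends only on $K$.
\end{lemma}

\begin{proof}
Choose a finitely supported $\delta$-Lipschitz function $f$ on $\bZ$ with $\|f\|_\infty=O(\delta\sqrt m)$
and $f(c)-f(c-1)=F(c)$ for $|c|\leq K\sqrt m$.
On $\cB$, the sum $\sum_xF(c(x))$ differs by a constant from $T=\sum_if(\mu_i-i)$.

We have $\bE_Se^{sT}=\det(\cK e^{sf}\cK)$, the determinant being taken on the range of $\cK$.
Let $\cK_s=e^{sf/2}\cK(\cK e^{sf}\cK)^{-1}\cK e^{sf/2}$, the orthogonal projection to the range of $e^{sf/2}\cK$.
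Differentiating twice,
$$\frac{d^2}{ds^2}\log\bE_Se^{sT}=\tr(\cK_sf^2)-\tr(\cK_sf\cK_sf)=\|(1-\cK_s)f\cK_s\|_2^2,$$
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.
Since $(1-\cK_s)e^{sf/2}\cK=0$ and $\cK_s=e^{sf/2}\cK e^{-sf/2}\cK_s$,
$$(1-\cK_s)f\cK_s=(1-\cK_s)e^{sf/2}\,(1-\cK)f\cK\,e^{-sf/2}\cK_s.$$
So the second derivative is at most $e^{2|s|\|f\|_\infty}\|(1-\cK)f\cK\|_2^2$.

Let $\hat x$ be multiplication by $x$ on $l^2(\bZ)$.
Then $U^*\hat xU-\hat x$ is convolution by the Fourier coefficients of $\omega$.
Therefore
$$\|(1-\cK)f\cK\|_2^2=\tfrac12\|[f,\cK]\|_2^2\leq\tfrac12\delta^2\|[\hat x,\cK]\|_2^2
=\delta^2\sum_kk|\rho_k|^2=O(\delta^2m).$$
Taking $s=\pm1/(\delta\sqrt m)$ gives $\bE_Se^{s(T-\bE_ST)}=O(1)$.
Apply Markov's inequality, and divide by $S(|\mu|=m)\sim(2\pi m)^{-1/2}$.
\end{proof}

\subsection{Proof of the comparison theorem}\label{sec:TiltProof}

We first show that, for $K$ large enough,
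\begin{equation}\label{eqn:Bal}
Q(\cB^c)=O(e^{-2\sqrt m}).
\end{equation}
Suppose $g=0$. For $j\leq m$ let $Z_j=\bE_{\Pl_j}[e^{tC_\mu};\mu_1\leq M]$.
With probability at least $3/4$, a step of the growth process adds a box with $|c|\leq2\sqrt m$.
Such a step preserves the condition $\mu_1\leq M$.
Hence $Z_{j+1}\geq\frac34e^{-2t\sqrt m}Z_j\geq Z_j/2$, and $Z_{m-r}\leq2^rZ$.

Deleting a first row of length $r\leq M$ lowers $C_\mu$ by at most $rM/2$.
Deleting a first column lowers it by at most $m$.
If the deleted row or column has length $r\geq\sqrt m$, then in both cases $tC_\mu$ drops by at most $O(r)$.
By (\ref{eqn:Pieri}), $Q(\mu_1=r)$ and $Q(\mu_1'=r)$ are therefore at most $(Am/r^2)^r$.
Choosing $K\geq4$ with $K^2\geq eA$ gives $Q(\cB^c)=O(e^{-4\sqrt m})$.
A general $g$ changes probabilities by a factor at most $\exp(4m^{2/5})$, so (\ref{eqn:Bal}) follows.

By Lemmas \ref{lm:Size} and \ref{lm:Edge} we also have $S_m(\cB)\to1$.
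On $\cB$ the condition $\mu_1\leq M$ holds.
By (\ref{eqn:Coeff}), $Q/S_m$ is proportional there to $e^\Phi$, where $\Phi=\sum_xg(c(x))-\log D$.
Hooks on $\cB$ have length $O(\sqrt m)$, so (\ref{eqn:Sinh}) and (\ref{eqn:h4}) give
$$\Phi=\sum_{x\in\mu}F(c(x))-\frac{t^4}{30}C_\mu^2+\frac{t^4m^2}{360}+O(t^8m^5),\qquad
F(c)=g(c)+\frac{t^4(c^4+12mc^2)}{360}.$$
Apply Lemma \ref{lm:Conc} to this $F$, with $\delta=O(m^{-3/5})$, and to the function $c$, with $\delta=K\sqrt m$.
In the second application we may take $|b|\leq Km^{3/2}$, since $|C_\mu|\leq Km^{3/2}$ on $\cB$.
Then $t^4|C_\mu^2-b^2|\leq2Km^{-1/10}|C_\mu-b|/m$.
Altogether there is a number $b_0$ such that
$$S_m\big(\cB\cap\{|\Phi-b_0|>Am^{-1/10}(1+y)\}\big)=O(\sqrt m\,e^{-y})\qquad(y>0).$$
Splitting at $y=2\log m$, we conclude that $\bE_{S_m}[\,|e^{\Phi-b_0}-1|;\cB]\to0$.
This proves the convergence in total variation.
The claims on $Y$ and $X$ now follow from Lemmas \ref{lm:Fixed} and \ref{lm:Content}.

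Finally let $g=0$. On $\cB$ we have $\log D=O(t^4m^3)$, so by (\ref{eqn:Bal}) and (\ref{eqn:Coeff}),
$$\log Z=\log\big(m!\,\xi^{-m}\|v_m\|^2\big)+O(t^4m^3)+o(1).$$
Here $\|v_m\|^2\sim(2\pi m)^{-1/2}\|v\|^2$, and
$$\log\|v\|^2=\sum_k|\rho_k|^2/k=\xi+\tfrac14t^2m^2+O(t^4m^3).$$
Since $m\log(m/\xi)-m+\xi=O(t^4m^3)$, Stirling's formula gives (\ref{eqn:Z}).
\qed

\subsection{From exponentials to powers}

To replace $e^{tC_\mu}$ by a power, we need $X$ and $Y$ to be asymptotically independent.

\begin{proposition}\label{prop:Power}
Assume (\ref{eqn:Mg}) and $0<t\leq m^{-33/50}$.
Let $\ell\geq2$ and $\kappa>0$ depend on $m$, with $\ell\kappa^2\leq2$, and put
$$\psi(x)=\big((1+\kappa x)_+\,e^{-\kappa x}\big)^\ell.$$
Then $\bE_Q\psi(X)$ is bounded away from $0$,
and $Y$ converges in law to $\cA$ under the measure $\psi(X)Q/\bE_Q\psi(X)$.
\end{proposition}

\begin{proof}
We have $0\leq\psi\leq1$, $|\psi'(x)|\leq2|x|e^{|x|}$, and $\psi(x)\geq e^{-x^2}$ for $x\geq0$.
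It is enough to argue along subsequences.
So we may assume that $\psi$ converges locally uniformly to some $\psi_\infty$,
and that $(X,Y)$ converges in law under $Q$ to some $(X_\infty,Y_\infty)$.

Fix $s\geq0$.
The measure $Q^{(s)}=e^{sX}Q/\bE_Qe^{sX}$ is (\ref{eqn:Q}) with $t+s/m$ in place of $t$,
and Theorem \ref{thm:Tilt} applies to it.
This change shifts $\cE$ by $O(1)$ and $a$ by $sm/2+o(m)$.
Hence under $Q^{(s)}$ the vector $Y$ still converges to $\cA$, and $X-s/2$ satisfies (\ref{eqn:Tight}).
For $y$ large,
$$\bE_Qe^{sX}=\frac{\bE_Q[e^{sX};|X|\leq y]}{Q^{(s)}(|X|\leq y)}\leq2e^{sy}.$$
Together with the tightness of $X$ under $Q^{(s)}$, this shows that $e^{sX}$ is uniformly integrable under $Q$.
Thus for bounded continuous $\phi$,
$$\bE[e^{sX_\infty}\phi(Y_\infty)]=\bE e^{sX_\infty}\cdot\bE\phi(\cA)\qquad(s\geq0).$$
By uniqueness of Laplace transforms, $X_\infty$ and $Y_\infty$ are independent.
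The constant in (\ref{eqn:Tight}) does not depend on $s$, so taking $s$ large shows that $\bP(X_\infty>0)>0$.
Therefore $\bE_Q\psi(X)\to\bE\psi_\infty(X_\infty)>0$, and
$\bE_Q[\psi(X)\phi(Y)]\to\bE\psi_\infty(X_\infty)\,\bE\phi(\cA)$.
\end{proof}

\section{Results for the Plancherel--Hurwitz Measure}

In this section we state and prove the limit theorems for the measure (\ref{eqn:PH}).
We assume throughout that $\ell=\ell(n)\geq2$ is even and that
\begin{equation}\label{eqn:Ell}
(n\log n-\ell)/n\to\infty.
\end{equation}

\subsection{The Airy limit}

Put $M_0=n^{3/5}$.
If $\lambda_1>2M_0$, let $L=\lambda_1$ and $\mu=(\lambda_2,\lambda_3,\dots)$.
Otherwise let $L=0$ and $\mu=\lambda$.
In both cases let $m=n-L$.
With the conventions $P_0=1$, $g_0=0$ and $B_0=0$, formula (\ref{eqn:Row}) holds in both cases.
Let $t_L$ be the unique positive root of
\begin{equation}\label{eqn:tL}
t\big(B_L+a(m,t)\big)=\ell.
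\end{equation}

\begin{theorem}\label{thm:Main}
Under $\bP_{n,\ell}$ we have $m\to\infty$ in probability, and
$$\Big(\frac{\mu_i-\cE(m,t_L)}{m^{1/6}}\Big)_{i=1}^d\longrightarrow\cA$$
in law.
More precisely, the conditional law of this vector given $L$ converges weakly, in probability, to the law of $\cA$.
\end{theorem}

The proof is completed in \S\ref{sec:MainProof}.
We first need some rough estimates.
As in \cite{DS,CLW}, they are obtained by separating the long rows from the rest of the partition.

\subsection{Bounds on the first two rows}

Set
$$w(\lambda)=\Pl_n(\lambda)(C_\lambda)_+^\ell,\qquad \gamma^\ell=\sum_{\lambda\vdash n}w(\lambda)=\tfrac12H_{n,\ell},
\qquad\Lambda=\frac{\ell}{\log n}\leq n.$$
Since $H_{j,\ell}\leq H_{n,\ell}$ for $j\leq n$, we have
\begin{equation}\label{eqn:Mono}
\bE_{\Pl_j}(C_\beta)_+^\ell\leq\gamma^\ell\qquad(j\leq n).
\end{equation}
Directly from the definition of $\gamma$,
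\begin{equation}\label{eqn:SmallC}
\bP_{n,\ell}(C_\lambda\leq\gamma/2)\leq2^{-\ell}.
\end{equation}

\begin{lemma}\label{lm:Lower}
We have $\gamma\geq c_1\Lambda^2$, and if $\ell\leq n^{2/3}$ then $\gamma\geq c_1n\sqrt\ell$.
In particular $\ell/\gamma=O(n^{-2/3}\log^2n)$.
\end{lemma}

\begin{proof}
Let $\ell\leq n^{2/3}$.
Pair off the $\ell$ positions of a word, and assign disjoint transpositions to the pairs.
This gives $H_{n,\ell}\geq(\ell-1)!!\,(n^2/3)^{\ell/2}$, hence $\gamma\geq c_1n\sqrt\ell\geq c_1\Lambda^2$.

For $\ell>n^{2/3}$ use (\ref{eqn:Row}) with $L=\lfloor\Lambda\rfloor$.
By symmetry and (\ref{eqn:Pieri}), the event $\{C_\mu\geq0,\ \mu_1\leq M_0\}$ has $\Pl_m$-probability at least $1/3$.
On it, $\sum_xg_L(c(x))\geq-4n/L\geq-\ell$ and $C_\lambda\geq L^2/3$.
Also $P_L\geq1/L!\geq n^{-L}\geq e^{-\ell}$.
So $\gamma^\ell\geq\frac13e^{-2\ell}(L^2/3)^\ell$.
\end{proof}

\begin{lemma}\label{lm:Rows}
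With probability tending to one, $\lambda_1\leq\max(M_0,A_1\Lambda)$ and $\lambda_2\leq M_0$.
If $\ell\leq n^{2/3}$, then $\lambda_1\leq M_0$ with probability tending to one.
\end{lemma}

\begin{proof}
Deleting a row of length $r$ lowers the sum of contents by at most $r^2/2$.
By (\ref{eqn:Pieri}), (\ref{eqn:Mono}) and Minkowski's inequality,
$$\bP_{n,\ell}(\lambda_1=r)\leq(e^2n^{-1/5})^r\Big(1+\frac{r^2}{2\gamma}\Big)^\ell\qquad(r>M_0).$$
Choose $A_1\geq10$ so that $1+y^2/(2c_1)\leq e^{y/10}$ for $y\geq A_1$.
For $r\geq A_1\Lambda$ the last factor is then at most $n^{r/10}$.
If $\ell\leq n^{2/3}$ and $r\leq A_1\Lambda$, it is at most $e^r$, because $\ell r/\gamma=O(1/\log n)$.
Summing over $r$ proves both claims on $\lambda_1$.

It remains to consider partitions with $M_0<r=\lambda_2\leq\lambda_1\leq A_1\Lambda$.
They exist only if $\Lambda>M_0/A_1$, so by (\ref{eqn:SmallC}) we may also assume $C_\lambda>c_1\Lambda^2/2$.
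There are two cases.

Suppose $C_\lambda\geq A_1\Lambda r$, so that $r^2\leq C_\lambda$.
Let $\beta$ be $\lambda$ with its second row deleted. Then
$$C_\beta\geq C_\lambda-r^2/2\geq C_\lambda e^{-r^2/C_\lambda},\qquad\text{hence}\qquad C_\lambda^\ell\leq n^{r/10}C_\beta^\ell.$$
By (\ref{eqn:Pieri}) and (\ref{eqn:Mono}), these partitions have total probability at most $\sum_{r>M_0}(e^2n^{-1/10})^r=o(1)$.

Suppose $C_\lambda<A_1\Lambda r$. Then $\lambda_1\geq r>c_1\Lambda/(2A_1)$.
Join the first two rows to get $\lambda^*=(R,\nu_1,\nu_2,\dots)$, where $R=\lambda_1+r$ and $\nu=(\lambda_3,\lambda_4,\dots)$.
We have
$$C_{\lambda^*}\geq C_\lambda+\lambda_1r\geq(1+c_2)C_\lambda,\qquad c_2=c_1/(2A_1^2).$$
Two applications of the Pieri rule give $f_\lambda\leq2^R\binom nRf_\nu$.
Since $\nu_1\leq R/2$ and $4n/R\leq R$, formula (\ref{eqn:Row}) gives $\Pl_n(\lambda)\leq(4e)^R\Pl_n(\lambda^*)$.
Each $\lambda^*$ arises from at most $n$ partitions $\lambda$.
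So the total probability in this case is at most $n(4e)^{2A_1\Lambda}(1+c_2)^{-\Lambda\log n}=o(1)$.
\end{proof}

\subsection{The size of the tilt}

Let $M=2M_0$ if $L=0$, and $M=\min(M_0,m)$ if $L>0$.
By Lemma \ref{lm:Rows} we may restrict to the event $\mu_1\leq M$.
By (\ref{eqn:Row}), the partitions in this event with a given $L$ have total weight
\begin{equation}\label{eqn:W}
W(L)=P_L\,\bE_{\Pl_m}\Big[(B_L+C_\mu)_+^\ell\exp\sum_{x\in\mu}g_L(c(x));\ \mu_1\leq M\Big].
\end{equation}
Put $\tau=n^{-33/50}$.
For $t\leq\tau$ and $m\to\infty$, the conditions (\ref{eqn:Range}) and (\ref{eqn:Mg}) hold, both for $g=g_L$ and for $g=0$.

\begin{lemma}\label{lm:tL}
With probability tending to one, $t_L\leq\tau$.
\end{lemma}

\begin{proof}
Uniformly in $L$, we have $\bE_{\Pl_m}[e^{\tau C_\mu};\mu_1\leq M]=O(e^{\tau a(m,\tau)})$.
Indeed, for $m\leq n^{3/10}$ we have $\tau|C_\mu|\leq1$, and for larger $m$ the bound follows from (\ref{eqn:Z}).
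If $t_L>\tau$, then $\tau(B_L+a(m,\tau))<\ell$.
Using $g_L\leq0$ and $x_+^\ell\leq(\ell/e\tau)^\ell e^{\tau x}$, we get $W(L)=O(P_L(\ell/\tau)^\ell)$.
Now $P_L\leq(e^2n/L^2)^L$ for $L>2M_0$, so $\sum_LP_L\leq2$.
The probability that $t_L>\tau$ and $\mu_1\leq M$ is thus $O((\ell/\tau\gamma)^\ell)$.
It tends to $0$ by Lemma \ref{lm:Lower}, because $33/50<2/3$.
\end{proof}

\subsection{The length of the long row}

Suppose $\ell\geq n^{5/6}$. Define $L_*\in(\sqrt n,n)$, $m_*$ and $\sigma$ by
\begin{equation}\label{eqn:Star}
L_*\log\frac{L_*^2}{n-L_*}=2\ell,\qquad m_*=n-L_*,\qquad\frac1{\sigma^2}=\frac{2\ell}{L_*^2}+\frac1{m_*}.
\end{equation}
The left-hand side of the first equation increases from $O(1)$ to $\infty$ on this interval, so $L_*$ is well defined.
Clearly $L_*>n^{2/3}$, so the logarithm is at least $\frac13\log n$.
If $L_*\leq n/2$, it is at most $\log n$.
Hence $\Lambda/2\leq L_*\leq6\Lambda$.
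If $m_*$ were bounded along a subsequence, we would have $\ell\geq n\log n-O(n)$, contrary to (\ref{eqn:Ell}).
So $m_*\to\infty$, and also $\sigma\to\infty$.

\begin{proposition}\label{prop:CLT}
If $\ell\geq n^{5/6}$, then $L=\lambda_1$ with probability tending to one,
and $(L-L_*)/\sigma$ converges in law to a standard Gaussian variable.
\end{proposition}

\begin{proof}
By (\ref{eqn:SmallC}) and Lemmas \ref{lm:Lower} and \ref{lm:Rows}, with probability tending to one
$$c_1\Lambda^2/2\leq C_\lambda\leq\lambda_1^2/2+nM_0.$$
Since $nM_0=o(\Lambda^2)$, we may assume that $L=\lambda_1$ lies in $I=[c_3\Lambda,n]$, for some $c_3\leq1/4$.
We claim that, uniformly for $L\in I$,
\begin{equation}\label{eqn:WL}
W(L)\sim P_LB_L^\ell\exp\Big(-\frac{2m}{L}+\frac{\ell^2m^2}{4B_L^2}\Big).
\end{equation}
Let $t=\ell/B_L=O(\ell^{-1}\log^2n)$.
For $m\leq n^{3/10}$ the claim is immediate from (\ref{eqn:W}), as $tm^2\to0$ and $m/L\to0$.
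For larger $m$ write
$$(B_L+C_\mu)_+^\ell=B_L^\ell e^{tC_\mu}\psi_0,\qquad\psi_0=\big((1+C_\mu/B_L)_+\,e^{-C_\mu/B_L}\big)^\ell\in[0,1],$$
and take $Q$ with $g=0$.
By (\ref{eqn:Tight}), $C_\mu=O(tn^2+n)$ in $Q$-probability.
So $\ell C_\mu^2/B_L^2=t^2C_\mu^2/\ell\to0$, and $\psi_0\to1$ in probability.
On $\cB$,
$$\sum_xg_L(c(x))=-2m/L+O(n^{3/2}/\Lambda^2)=-2m/L+o(1).$$
The complement of $\cB$ is negligible by (\ref{eqn:Bal}), since $g_L\leq0$ and $2m/L\leq m^{2/5}$.
Finally $t^4m^3\to0$, so (\ref{eqn:Z}) gives (\ref{eqn:WL}).

Up to an additive term independent of $L$, we thus have $\log W(L)=\Xi(L)+\Theta(L)+o(1)$, where
\begin{align*}
\Xi(x)&=2\ell\log x-2\log\Gamma(x+1)-\log\Gamma(n-x+1),\\
\Theta(x)&=\ell\log\frac{2B_x}{x^2}-\frac{2(n-x)}{x}+\frac{\ell^2(n-x)^2}{4B_x^2}.
\end{align*}
On $I$, using $\ell\geq n^{5/6}$,
$$\Theta'(x)=O\Big(\frac{\ell n}{\Lambda^3}+\frac{\ell^2n^2}{\Lambda^5}\Big)=o\Big(\frac{\sqrt\ell}{\Lambda}\Big)=o(1/\sigma).$$
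The function $\Xi$ is concave, and $\Xi'(L_*)=O(1/L_*+1/m_*)=o(1/\sigma)$.
Since $\sigma=o(L_*)$ and $\sigma\leq\sqrt{m_*}$, we have $\Xi''(x)\sim-\sigma^{-2}$ for $x=L_*+O(\sigma)$.
Therefore
$$W(L)/W(\lfloor L_*\rfloor)=e^{-y^2/2}+o(1),\qquad y=(L-L_*)/\sigma,$$
for bounded $y$.
By concavity and the bound on $\Theta'$, this ratio is $O(e^{-|y|})$ on all of $I$.
The Proposition follows by summation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}\label{sec:MainProof}

Passing to subsequences, we may assume that $\ell<n^{5/6}$ for all $n$, or that $\ell\geq n^{5/6}$ for all $n$.
Then $m\to\infty$ in probability, by Lemma \ref{lm:Rows} or by Proposition \ref{prop:CLT} respectively.
By Lemma \ref{lm:Rows}, the conditional probability of $\mu_1>M$ given $L$ tends to $0$ in probability.
In view of Lemma \ref{lm:tL}, it suffices to prove the convergence conditionally on $\mu_1\leq M$
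and on an arbitrary deterministic sequence of values of $L$ with $m\to\infty$ and $t=t_L\leq\tau$.

Put $\kappa=tm/\ell$.
By (\ref{eqn:tL}) we have $\ell\geq t^2m^2/2$, that is, $\ell\kappa^2\leq2$.
The same equation gives $B_L+C_\mu=(\ell/t)(1+\kappa X)$. Hence
$$(B_L+C_\mu)_+^\ell=(\ell/t)^\ell\,e^{t(C_\mu-a(m,t))}\,\psi(X).$$
By (\ref{eqn:Row}), the conditional law of $\mu$ is $\psi(X)Q/\bE_Q\psi(X)$, with $g=g_L$.
Proposition \ref{prop:Power} completes the proof.
\qed

\begin{remark}
The proof also shows that $\mu$ has the Plancherel limit shape in the whole range (\ref{eqn:Ell}).
Indeed, the conditional law above gives $\cB$ probability $1-o(1)$,
and on $\cB$ its density with respect to $\Pl_m$ is at most $\exp O(tm^{3/2}+m^{2/5})=e^{o(m)}$.
Under $\Pl_m$, a fixed deviation of the rescaled profile from the limit shape has probability exponentially small in $m$
\cite[Chapter 1]{Rom}.
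\end{remark}

\subsection{Deterministic centerings}

\begin{theorem}\label{thm:Few}
If $\ell\leq n^{2/3}$, then under $\bP_{n,\ell}$,
$$\Big(\frac{\lambda_i-2\sqrt n-\sqrt{2\ell}-\ell/\sqrt n}{n^{1/6}}\Big)_{i=1}^d\longrightarrow\cA\qquad\text{in law}.$$
\end{theorem}

\begin{proof}
By Lemma \ref{lm:Rows}, $L=0$ with probability tending to one.
Equation (\ref{eqn:tL}) then reads $t^2n^2/2+t^4n^3/6=\ell$, so $t_0=n^{-1}\sqrt{2\ell}\,(1+O(\ell/n))$.
Hence $\cE(n,t_0)=2\sqrt n+\sqrt{2\ell}+\ell/\sqrt n+O(1)$, and Theorem \ref{thm:Main} applies.
\end{proof}

Thus the transpositions first move the edge on the Tracy--Widom scale when $\ell$ has order $n^{1/3}$.

\begin{theorem}\label{thm:Many}
If $\ell\geq n^{5/6}$ and (\ref{eqn:Ell}) holds, then with the notation (\ref{eqn:Star}), under $\bP_{n,\ell}$,
$$\bigg(\frac{\lambda_1-L_*}{\sigma},\ \Big(\frac{\lambda_{i+1}-2\sqrt{m_*}-2\ell m_*/L_*^2}{m_*^{1/6}}\Big)_{i=1}^d\bigg)
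\longrightarrow(\mathcal N,\cA)$$
in law, where $\mathcal N$ is a standard Gaussian variable independent of $\cA$.
\end{theorem}

\begin{proof}
Let $L=L_*+O(\sigma)$ and $t_*=2\ell/L_*^2=O(\ell^{-1}\log^2n)$.
Then $m\sim m_*$ and $\sqrt m=\sqrt{m_*}+O(1)$.
From $t_L=\ell/(B_L+a(m,t_L))$ and $\sigma/L_*\leq\ell^{-1/2}$ we get
$$\frac{t_L}{t_*}-1=O\Big(\ell^{-1/2}+\frac{n+t_*n^2}{\Lambda^2}\Big).$$
Since $\ell\geq n^{5/6}$, the quantities $(t_L-t_*)n$, $t_*\sigma$ and $t_*^2n^{3/2}$ all tend to $0$.
So $\cE(m,t_L)=2\sqrt{m_*}+t_*m_*+O(1)$.
Now combine Proposition \ref{prop:CLT} with the conditional statement of Theorem \ref{thm:Main}.
\end{proof}

\begin{example}
Take $\ell\sim2\theta n$, the regime of \cite{CLW}.
Then $L_*\sim2\ell/\log n$, $\sigma\sim2\sqrt{\theta n}/\log n$, and $2\ell m_*/L_*^2=O(\log^2n)$.
Hence
$$\frac{(\lambda_1-L_*)\log n}{2\sqrt{\theta n}}\qquad\text{and}\qquad\frac{\lambda_2-2\sqrt{n-L_*}}{n^{1/6}}$$
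converge jointly to independent standard Gaussian and GUE Tracy--Widom variables.
The centering of $\lambda_2$ differs from $2\sqrt n$ by about $4\theta\sqrt n/\log n$, which is much larger than the fluctuations.
Moreover $X$ is tight, so $C_\mu/m\sim(\log n)^2/(8\theta)$ in probability.
Under $\Pl_m$ this ratio has mean $0$ and variance less than $1/2$.
So the law of $\mu$ is asymptotically singular to the Plancherel measure, although the two have the same edge limit.
\end{example}

\end{document}
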